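\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\def\qed{\hfill$\Box$}
\newcommand{\Ah}{\hat{A}}
\newcommand{\Dmax}{D_{\max}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Critical Distortion Levels of a Memoryless Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distortion level is critical for a memoryless source if the minimal coding variance vanishes there. Dembo and Kontoyiannis showed that, on a finite alphabet with symmetric distortion, critical levels accumulate at zero only for uniform sources. We treat arbitrary compact alphabets. For distortion measures of negative type, either all balls of equal radius have equal probability and every level is critical, or the set of critical slopes $t$ satisfies $\sum 1/t<\infty$. Every set with this property occurs. Without negative type the dichotomy fails, even for a metric. On $k$ letters, the maximal number of exceptional slopes has order $k$ for negative type, and in general it is finite but superpolynomial. For continuous sources with $k$ reproduction letters we obtain the bound $(k-1)(k-2)/2$.
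\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent copies of a random variable $X$ with distribution $P$ on an alphabet $A$. A variable-length code describes the first $n$ of them by a string from a reproduction alphabet $\Ah$, keeping the average of a distortion measure $\rho$ at or below a level $D$. For finite $\Ah$ and bounded $\rho$, Kontoyiannis \cite{K} proved that the best achievable description length is
\[
nR(D)+\sum_{i=1}^n f(X_i)+O(\log n)\qquad\text{with probability one.}
\]
Here $R$ is the rate-distortion function, and $f$ is a zero-mean function that depends on $D$. The pointwise redundancy therefore has order $\sqrt n$, unless $f(X)=0$ almost surely. In that case we call the level $D$ \emph{critical}.

The variance of $f(X)$, the minimal coding variance, later reappeared as the dispersion of lossy source coding \cite{IK}, also on abstract alphabets \cite{KV}. Fan \cite{Fan} recently showed that, under regularity conditions, the expected redundancy is about $\frac12\log n$ at critical levels and about $\log n$ at all others.

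The main result on where critical levels occur is due to Dembo and Kontoyiannis \cite[Theorem~1]{DK}. Take $A=\Ah$ finite, $P$ positive, and $\rho$ symmetric and zero exactly on the diagonal. They proved that all levels are critical if $P$ is uniform and the rows of $\rho$ are permutations of one another. Otherwise critical levels cannot accumulate at zero, and if $R$ is strictly convex there are finitely many. They also gave sufficient conditions for similar conclusions when $P$ is continuous and $\Ah$ is finite. Ingber and Kochman \cite{IK} observed that the dispersion vanishes when $P$ maximizes the rate-distortion function. We know of no later improvement of the results in \cite{DK}.

Two examples, verified in Section~III-A, indicate what a more general theory has to allow for.

\begin{example}[Circle]
Let $A=\Ah$ be a circle, $P$ uniform, and $\rho$ the arc length. This source is continuous, and every level is critical.
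\end{example}

\begin{example}[Four Letters]
Let $A=\Ah=\mathbb Z_4$ and $P=(\frac13,\frac16,\frac13,\frac16)$. Let $\rho$ equal $1$ for adjacent letters and $3$ for opposite letters. Although $P$ is not uniform, there is an interval of critical levels, on which $R$ is affine.
\end{example}

Thus the right notion of uniformity does not involve discreteness. Also, in the absence of strict convexity, one should count slopes of $R$ rather than levels.

Our main results, Theorems~2 and~3, determine exactly which sets of slopes can be critical on a compact alphabet when $\rho$ has negative type, and show that this hypothesis cannot be dropped. Theorem~1 makes the finite-alphabet result of \cite{DK} quantitative, with no convexity assumption. Theorem~4 does the same for continuous sources. Section~II contains the statements and Section~III the proofs.

\section{Results}

Throughout, $\Ah$ is a compact metrizable space, and $\rho:A\times\Ah\to[0,\rho_{\max}]$ is measurable in its first argument and continuous in its second. We assume that $\min_y\rho(x,y)=0$ for all $x$ and that $\Dmax=\min_yE\rho(X,y)$ is positive. Logarithms are natural. For $t>0$ and a probability measure $Q$ on $\Ah$, put
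\[
Z_tQ(x)=\int e^{-t\rho(x,y)}Q(dy),\qquad
\Lambda(Q,t)=E\log Z_tQ(X),\qquad
\Gamma(t)=\max_Q\Lambda(Q,t).
\]
The maximum is attained by weak compactness, and we call the maximizers \emph{$t$-optimal}. Since the logarithm is strictly concave, they all give the same function
\[
f_t=\Gamma(t)-\log Z_tQ
\]
up to $P$-null sets. The \emph{slope} $t$ is \emph{critical} if $f_t(X)=0$ almost surely. We write $\T$ for the set of critical slopes.

The \emph{levels of $t$} are the minimizers of $R(D)+tD$. A number $D\in(0,\Dmax)$ is a level of $t$ exactly when $R'(D)=-t$ (Lemma~1), and then $f_t$ is the function $f$ of the Introduction. The parameter $\lambda^*$ of \cite{DK} is $-t$. So the critical levels are the levels in $(0,\Dmax)$ of the critical slopes. If $R$ is strictly convex on this range, each slope has at most one level there.

Theorems~1--3 concern the \emph{symmetric setting}:
\begin{itemize}
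\item $A=\Ah$ has at least two points, and $P$ has full support;
\item $\rho$ is continuous and symmetric, and $\rho(x,y)=0$ if and only if $x=y$.
\end{itemize}
For finite $A$ these are the hypotheses of \cite[Theorem~1]{DK}.

We call $P$ \emph{$\rho$-uniform} if, for each $r$, the probability $\Pr\{\rho(X,y)\le r\}$ does not depend on $y$. In metric spaces these are the uniformly distributed measures studied in \cite{Chr,KP}. For finite $A$ the condition says that $P$ is uniform (take $r=0$) and that the rows of $\rho$ are permutations of one another.

We say that $\rho$ has \emph{negative type} if $\sum_{i,j}a_ia_j\rho(x_i,x_j)\le0$ for all finite families with $\sum_ia_i=0$. Examples are Hamming distortion on a finite set, the $\ell^1$ distance, and the powers $\|x-y\|^p$ of Euclidean distance for $0<p\le2$ \cite{Sch}.

\subsection{The Discrete Case: $A=\Ah$ Finite}

Let $\widetilde D=\min_xP(x)\cdot\min_{x\ne y}\rho(x,y)$.

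\begin{theorem}
In the symmetric setting, let $|A|=k$ and suppose that $P$ is not $\rho$-uniform.

(a) There are at most $k!+k^3$ critical slopes.

(b) At most $2k-4$ critical slopes have a level below $\widetilde D$. If $\rho$ has negative type, there are at most $2k-4$ critical levels altogether.

(c) For every multiple $k\ge8$ of $4$, there is such a source, with $\rho$ of negative type, that has at least $k/2-2$ critical levels below $\widetilde D$.

(d) For some $c>0$ and infinitely many $k$, there is such a source with at least $k^{c\log k}$ critical slopes.
\end{theorem}

Part (b) replaces the infinite sequence of levels required in \cite[Theorem~1]{DK} by $2k-3$ slopes, and by (c) this is optimal up to a constant factor. Part (a) removes strict convexity from \cite[Corollary~1]{DK}; Example~2 shows that this is only possible when slopes are counted. By (d), no polynomial can replace the bound in (a).

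\subsection{The General Case: $A=\Ah$ Compact}

Let $X'$ be an independent copy of $X$. We call the source \emph{doubling} if, for some constant $C$,
\[
\Pr\{\rho(X,X')\le2r\}\le C\Pr\{\rho(X,X')\le r\}\qquad\text{for all }r>0.
\]

\begin{theorem}
In the symmetric setting:

(a) If $P$ is $\rho$-uniform, every level is critical.

(b) If $P$ is not $\rho$-uniform and $\rho$ has negative type, then each critical slope has exactly one level, and
\begin{equation}\label{muntz}
\sum_{t\in\T}\frac1t<\infty .
\end{equation}
If the source is also doubling, the sum of all critical levels is finite.

(c) If $P$ is not $\rho$-uniform and has an atom, then critical levels do not accumulate at zero, whether or not $\rho$ has negative type.
\end{theorem}

Parts (a) and (c) contain \cite[Theorem~1]{DK}. In Euclidean space, part (b) gives the following.

\begin{corollary}
Let $A=\Ah\subset\mathbb R^d$ be the compact support of $P$, and let $\rho(x,y)=\|x-y\|^p$ with $0<p\le2$. Then (\ref{muntz}) holds unless $A$ lies on a sphere centered at $EX$. For $d=1$, the only exception is the uniform distribution on two points.
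\end{corollary}

The next result shows that (\ref{muntz}) is the only restriction on $\T$ in part (b), and that the extra hypotheses in (b) and (c) cannot simply be omitted.

\begin{theorem}
(a) Let $T\subset(0,\infty)$ satisfy $\sum_{t\in T}1/t<\infty$. There is a doubling source in the symmetric setting, with $\rho$ a metric of negative type, for which $\T=T$. If $T$ is infinite, the level of $t\in T$ is asymptotic to $1/t$.

(b) There is a source in the symmetric setting, with $\rho$ a metric, that is critical at every level but is not $\rho$-uniform.
\end{theorem}

\subsection{The Continuous Case: $\Ah$ Finite}

Now let $A$ and $P$ be arbitrary and let $|\Ah|=k$. Call a letter $y\in\Ah$ \emph{fine} if the distribution of $\rho(X,y)$ is not concentrated on a finite set.

\begin{theorem}
At most $\binom{k-1}2$ critical slopes $t$ have a $t$-optimal distribution that gives positive mass to a fine letter. In particular, $|\T|\le\binom{k-1}2$ if all letters are fine. For each $k\ge2$ there is a source with all letters fine and $|\T|\ge k-2$.
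\end{theorem}

Each of the two conditions in \cite[Theorem~3]{DK} makes every function $\rho(\cdot,y)$ continuous and nonconstant on an interval where $P$ has a positive density. All letters are then fine. Hence Theorem~4, with Lemma~1 below, contains that theorem and \cite[Corollary~2]{DK}. A bound of $k(k+1)/2$ levels is mentioned in \cite{DK} without proof, under further unspecified assumptions on $\rho$.

\emph{Remark.} We do not determine the exact maxima in Theorems~1 and~4. There remain a constant factor between parts (b) and (c) of Theorem~1, the gap between its parts (a) and (d), and the gap between $k-2$ and $\binom{k-1}2$ for $k\ge4$.

\section{Proofs}

\subsection{Preliminaries}

Define
\[
g_t(y)=Ee^{-t\rho(X,y)},\qquad
D_t(Q)=-\partial_t\Lambda(Q,t)=E\,\frac{\int\rho(X,y)e^{-t\rho(X,y)}Q(dy)}{Z_tQ(X)} .
\]
The first two lemmas are versions of the classical parametric description of $R$ \cite{Ber,Csi}. Lemma~1 is proved in the Appendix.

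\begin{lemma}
(i) We have $\min_D[R(D)+tD]=-\Gamma(t)$. The levels of $t$ are exactly the numbers $D_t(Q)$ with $Q$ $t$-optimal, and they are at least $e^{-t\rho_{\max}}\Dmax$.

(ii) Each $D\in(0,\Dmax)$ is a level of exactly one slope, namely $-R'(D)$.
\end{lemma}

\begin{lemma}
A slope $t$ is critical if and only if there are a probability measure $Q$ and a constant $c$ with
\begin{equation}\label{crit}
Z_tQ(X)=c\ \text{ almost surely},\qquad g_t\le c\ \text{ on }\Ah .
\end{equation}
In that case the $t$-optimal measures are those satisfying (\ref{crit}), and they are supported on $\{g_t=c\}$. If no $\rho(X,y)$ is almost surely constant, all levels of a critical slope lie in $(0,\Dmax)$.
\end{lemma}

\emph{Proof:} Under (\ref{crit}), Jensen's inequality gives $\Lambda(Q',t)\le\log\int g_t\,dQ'\le\log c=\Lambda(Q,t)$ for all $Q'$. So $Q$ is optimal and $f_t=0$. Conversely, let $Q$ be optimal with $Z_tQ(X)=c$ almost surely. The derivative of $\Lambda((1-s)Q+s\delta_y,t)$ at $s=0$ is $g_t(y)/c-1$, and it cannot be positive. Since $\int g_t\,dQ=c$, the claim about the support follows.

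Finally, suppose a critical slope $t$ has a level $D\ge\Dmax$. Then $R(D)=0$, so $\Gamma(t)\le-t\Dmax=\Lambda(\delta_y,t)$ for a letter $y$ attaining $\Dmax$. Thus $\delta_y$ is optimal, and $\rho(X,y)$ is constant. \qed

In the symmetric setting no $\rho(X,y)$ is constant, and the first condition in (\ref{crit}) holds on all of $A$ by continuity. Also $g_t=Z_tP$, so $t$ is critical whenever $g_t$ is constant. By uniqueness of Laplace transforms, $P$ is $\rho$-uniform if and only if $g_t$ is constant for every $t$. This covers Example~1.

In Example~2 take $z=e^{-t}=(\sqrt5-1)/2$, so that $1+z^3=2z$. Every $Q=\frac12(q,1-q,q,1-q)$ has $Z_tQ\equiv z$. Since $P$ is of this form, (\ref{crit}) holds for all these $Q$. The levels $D_t(Q)=1-\frac{1+q}3(1-\frac32z^2)$, $0\le q\le1$, fill an interval.

The next lemma uses the standard energy argument for equilibrium measures, which also appears in the theory of maximum diversity; see \cite{LR}. Put $\bar g(t)=Ee^{-t\rho(X,X')}$.

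\begin{lemma}
In the symmetric setting, let $\rho$ have negative type. Then $t$ is critical if and only if $g_t$ is constant. In that case its only level is $-\bar g'(t)/\bar g(t)$.
\end{lemma}

\emph{Proof:} By Schoenberg's theorem \cite{Sch}, $\rho(x,y)=\|\Phi(x)-\Phi(y)\|^2$ for a map $\Phi$ into a Hilbert space. This map is continuous and injective. Let $\langle\mu,\nu\rangle=\iint e^{-t\rho}\,d\mu\,d\nu$. For a finite signed measure $\nu$,
\[
\langle\nu,\nu\rangle=\sum_{n\ge0}\frac{(2t)^n}{n!}\Big\|\int\Phi^{\otimes n}e^{-t\|\Phi\|^2}d\nu\Big\|^2 .
\]
By the Stone--Weierstrass theorem this is positive unless $\nu=0$.

If $Q$ satisfies (\ref{crit}), then $\langle Q,Q\rangle=\langle P,Q\rangle=c$ and $\langle P,P\rangle\le c$. Hence $\langle P-Q,P-Q\rangle\le0$, and $Q=P$. So $g_t\equiv c$, and the only level of $t$ is $D_t(P)=-\bar g'(t)/\bar g(t)$. The converse was noted above. \qed

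\subsection{Proofs in the Discrete Case}

Recall that a nonzero combination of $m$ real exponentials $e^{-t\alpha}$ has at most $m-1$ real zeros.

\emph{Proof of Theorem~1, (a) and (b):} Put two letters in the same class if their functions $t\mapsto g_t(y)$ coincide. There are at least two classes. For $y,y'$ in different classes, $g_t(y)-g_t(y')$ involves at most $2k-2$ exponents, because $0$ and $\rho(y,y')$ occur in both terms. It vanishes at $t=0$, so
\begin{equation}\label{pair}
g_t(y)=g_t(y')\ \text{ for at most $2k-4$ values }t>0 .
\end{equation}

If $Q(y)=0$ for some $y$, the source letter $y$ alone contributes at least $\widetilde D$ to $D_t(Q)$. A critical slope with a level below $\widetilde D$ therefore has an optimal $Q$ of full support, and $g_t$ is constant by Lemma~2. For negative type, $g_t$ is constant at every critical slope by Lemma~3. Now (b) follows from (\ref{pair}).

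For (a), discard the at most $\binom k2(2k-4)\le k^3$ slopes occurring in (\ref{pair}). At any other critical slope, an optimal $Q$ is supported in a single class $S\ne A$. We now use the determinant from \cite{DK}. Fix $x_S\notin S$, and form the square matrix with rows
\[
\big(1,(e^{-t\rho(x,y)})_{y\in S}\big),\qquad x\in S\cup\{x_S\}.
\]
By (\ref{crit}) it annihilates the vector $(-c,Q)$. Its determinant tends to $\pm1$ as $t\to\infty$ and is a sum of $(|S|+1)!$ signed exponentials. So it has at most $\psi(|S|)$ zeros, where $\psi(s)=(s+1)!-1$. The sequence $\psi$ is convex with $\psi(0)=0$, and there are at least two classes. Hence $\sum_S\psi(|S|)\le\psi(k-1)+\psi(1)=k!$. \qed

\emph{Proof of Theorem~1, (c):} Let $k=2m$, with $m$ even. Choose distinct $t_1,\ldots,t_{m-2}>\log(2k^2)$ and distinct $\alpha_1,\ldots,\alpha_{m-1}\in(1,1+1/k)$. The map $\beta\mapsto(\sum_ie^{-t_n\beta_i})_{n\le m-2}$ has rank $m-2$ at $\beta=\alpha$, by the zero count above. So its fiber through $\alpha$ contains a curve. Pick a point $\beta\in(1,1+1/k)^{m-1}$ on this curve that is not a permutation of $\alpha$.

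Split $A$ into two blocks of size $m$, and split the pairs within each block into $m-1$ perfect matchings. Give the $i$th matching distortion $\alpha_i$ in the first block and $\beta_i$ in the second. Pairs in different blocks have distortion $1$. Let $P$ be uniform. Then $P$ is not $\rho$-uniform, but each $g_{t_n}$ is constant.

Off the diagonal $|\rho-1|\le1/k$. Hence $\sum_{x,y} a_xa_y\rho(x,y)\le-\sum_x a_x^2+\frac1k(\sum_x|a_x|)^2\le0$ whenever $\sum_x a_x=0$, and $\rho$ has negative type. By Lemma~3, the level of $t_n$ is at most $2ke^{-t_n}<1/k\le\widetilde D$. \qed

For part (d) we turn null vectors of a matrix into critical slopes.

\begin{lemma}
Let $M(t)$ be an $m\times m$ matrix with entries $e^{-t\alpha_{ij}}-e^{-t\alpha'_{ij}}$, where the arrays $\alpha,\alpha'$ are positive and symmetric. Let $\eps>0$ and $\eps_t=(1-e^{-\eps t})/2$. There is a source in the symmetric setting, on $O(m^3)$ letters and not $\rho$-uniform, for which $t$ is critical whenever
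\[
(M(t)+\eps_tI)v=0\quad\text{for some }v\in[-1,1]^m\text{ with }v_m=1 .
\]
\end{lemma}

\emph{Proof:} Let $G$ be the smallest group $\mathbb Z_2^d$ with at least $m(m+1)+2$ elements. Reserve two nonzero elements for each pair $i\le j$, and one further nonzero element $h_*$. Let $r(0)=\eps$. Let $r$ equal $\alpha_{ij}$ and $\alpha'_{ij}$ on the two elements reserved for $\{i,j\}$, and $1$ elsewhere.

Let $\Theta=\{1,\ldots,m\}\times\{\pm1\}$ and $\theta_*=(m,+1)$. For $\eta=(i,\sigma)$ and $\theta=(j,\sigma')$, obtain $r_{\eta\theta}$ from $r$ by three changes:
\begin{itemize}
\item both elements reserved for $\{i,j\}$ get the value $\alpha_{ij}$ if $\sigma=\sigma'$, and $\alpha'_{ij}$ otherwise;
\item if $\eta=\theta$, the value at $0$ becomes $0$;
\item if $\eta=\theta=\theta_*$, the value at $h_*$ becomes $2$.
\end{itemize}
Take $P$ uniform on $A=G\times\Theta$, let $k=|A|$, and set $\rho((x,\eta),(y,\theta))=r_{\eta\theta}(x+y)$. With $L=\sum_he^{-tr(h)}$,
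\[
\sum_he^{-tr_{\eta\theta}(h)}=L+\sigma\sigma'M_{ij}(t)+2\eps_t\one\{\eta=\theta\}-(e^{-t}-e^{-2t})\one\{\eta=\theta=\theta_*\}.
\]
Put $c=(2mL+2\eps_t)/k$. Summing over $\eta$ shows that $g_t(y,\theta)=c$ for $\theta\ne\theta_*$, while $g_t(y,\theta_*)<c$. So $P$ is not $\rho$-uniform.

The masses $Q(y,(j,\sigma'))=(1-\sigma'v_j)/k$ form a probability distribution that vanishes on $G\times\{\theta_*\}$. Therefore
\[
Z_tQ(x,(i,\sigma))=c-\frac{2\sigma}k\big((M(t)+\eps_tI)v\big)_i=c,
\]
and (\ref{crit}) holds. \qed

\emph{Proof of Theorem~1, (d):} We use the following theorem of Carstensen \cite{Car}; see also \cite[Theorem~1]{GR}. There are directed acyclic graphs on $n$ vertices, with two marked vertices $s,s'$ and edge weights $a_e+b_e\lambda$, for which the minimal weight of an $s$--$s'$ path has $N=n^{\Omega(\log n)}$ linear pieces as a function of $\lambda$.

Choose points $\lambda_1<\cdots<\lambda_N$ in the interiors of the pieces. No path is shortest at two of them. After translating $\lambda$ and slightly perturbing the $a_e$, we may assume that $\lambda_1>0$ and that each $\lambda_i$ has a unique shortest path $p_i$, these paths being distinct. Number the vertices so that each edge $(i,j)$ has $i<j$, and add a large constant times $j-i$ to both of its coefficients. This changes all $s$--$s'$ paths equally and makes $a_e,b_e>0$. Next choose signs $\sigma_e$ so that the sequence $\prod_{e\in p_i}\sigma_e$ changes sign at least $(N-1)/2$ times. Independent random signs achieve this on average.

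For a large number $\beta$, let $W(t)$ be the $n\times n$ matrix whose entry at an edge $e$ is
\[
w_e(t)=\sigma_e\big(e^{-tb_e}-e^{-t(b_e+\exp(-\beta a_e))}\big),
\]
and whose other entries are zero. Put $u(t)=e^{-t/\beta}-e^{-2t/\beta}$ and $U=uI-W$. As $\beta\to\infty$, uniformly for $\lambda\in[\lambda_1,\lambda_N]$, the number $u(\beta\lambda)$ stays bounded away from zero and
\[
|w_e(\beta\lambda)|=\exp\{-\beta(a_e+b_e\lambda)+o(\beta)\}.
\]
Thus $U^{-1}$ stays bounded on $J=[\beta\lambda_1,\beta\lambda_N]$. Since $W$ is nilpotent,
\[
\Psi(t):=(U^{-1})_{ss'}=\sum_pu^{-1-|p|}\prod_{e\in p}w_e,
\]
where $p$ runs over the $s$--$s'$ paths and $|p|$ is the number of edges. For large $\beta$, the term $p_i$ dominates at $t=\beta\lambda_i$. So $\Psi$ changes sign at least $(N-1)/2$ times on $J$.

With $\xi=e^{-t}-e^{-2t}$ and coordinate vectors $\mathbf e_s,\mathbf e_{s'}$, define
\[
M_0=\begin{pmatrix}0&U\\U^{\sf T}&0\end{pmatrix},\qquad
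z=\xi\begin{pmatrix}\mathbf e_{s'}\\ \mathbf e_s\end{pmatrix},\qquad
M=\begin{pmatrix}M_0&z\\z^{\sf T}&0\end{pmatrix}.
\]
The matrix $M$ has the form required in Lemma~4, and $z^{\sf T}M_0^{-1}z=2\xi^2\Psi$. Fix $\beta$ so large that also $\|M_0^{-1}z\|_\infty\le\frac12$ on $J$.

As $\eps\to0$, the function $\eps_t-z^{\sf T}(M_0+\eps_tI)^{-1}z$ converges uniformly on $J$ to $-2\xi^2\Psi$. For small $\eps$ it therefore has at least $(N-1)/2$ zeros in $J$. At each zero, $v=(-(M_0+\eps_tI)^{-1}z,\,1)$ is a null vector as in Lemma~4. We obtain $n^{\Omega(\log n)}$ critical slopes on $O(n^3)$ letters. \qed

\subsection{Proofs in the General Case}

\emph{Proof of Theorem~2:} Part (a) was shown after Lemma~2.

For (b), choose $y,y'$ such that $\rho(X,y)$ and $\rho(X,y')$ have different distributions. The function $t\mapsto g_t(y)-g_t(y')$ is entire, bounded on the right half-plane, and not identically zero. It vanishes on $\T$ by Lemma~3. As in the usual proof of M\"untz's theorem, the Blaschke condition gives $\sum_{t\in\T}t/(1+t^2)<\infty$. The zeros of an entire function cannot accumulate at $0$, so (\ref{muntz}) follows.

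Next, $\bar g(t)=\int_0^\infty e^{-u}\Pr\{\rho(X,X')\le u/t\}\,du$. For a doubling source this gives $\bar g(t/2)\le C\bar g(t)$. Since $\log\bar g$ is convex, the level $D=-(\log\bar g)'(t)$ of a critical slope satisfies
\[
tD/2\le\log\bar g(t/2)-\log\bar g(t)\le\log C .
\]
The critical levels are therefore summable.

For (c), suppose that critical levels accumulate at zero. By Lemma~1 there are critical slopes $t_n\to\infty$. Take $Q_n,c_n$ as in (\ref{crit}). Let $p>0$ be the largest mass of an atom, and let $S$ be the finite set of atoms of mass $p$. Then $c_n=\max g_{t_n}\ge p$.

Suppose $y_n\in\operatorname{supp}Q_n$ and $y_n\to y$ along a subsequence. For fixed $s$ and large $n$ we have $g_s(y_n)\ge g_{t_n}(y_n)=c_n\ge p$. So $g_s(y)\ge p$, and letting $s\to\infty$ gives $y\in S$. The supports of the $Q_n$ thus eventually lie in any given neighborhood of $S$. For $x\notin S$ this forces $c_n=Z_{t_n}Q_n(x)\to0$, which is impossible. Hence $A=S$ is finite, and Theorem~1(a) gives a contradiction. \qed

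\emph{Proof of Corollary~1:} If (\ref{muntz}) fails, $P$ is $\rho$-uniform. Then $E\|X-y\|^2=\|y-EX\|^2+E\|X-EX\|^2$ is constant on $A$. (That such measures lie on spheres is known \cite{Chr,KP}.) For $d=1$ the sphere has two points, and their masses are equal. \qed

The proof of Theorem~3 needs some notation and two lemmas, which are proved in the Appendix. Let $\Sc$ be a circle of circumference $2$, with arc-length distance $d$. Integrals over $\Sc$ and its powers are taken with respect to the uniform probability measure. Under this measure $d(x,\cdot)$ is uniform on $[0,1]$. Write $\widehat h(t)=\int h(r)e^{-tr}dr$, and fix a nonzero $C^\infty$ function $B\ge0$ supported in $[0,1]$.

The first lemma is a variant of a construction of Luxemburg and Korevaar \cite{LK}.

\begin{lemma}
Let $(b_n)$ be a finite or infinite sequence of positive numbers with $L:=1+6\sum_n1/b_n<\infty$. To each sequence $\tau=(\tau_n)$ with $\tau_n\ge b_n$ one can associate a real $C^\infty$ function $h_\tau$ on $\mathbb R$, supported in $[0,L]$, such that the positive zeros of $\widehat h_\tau$ are exactly the $\tau_n$. Moreover, for each $j\ge0$ there is a constant $C_j$, depending only on $B$, with
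\[
\|h_\tau^{(j)}\|_\infty\le C_j,\qquad
\|h_\tau^{(j)}-h_{\tau'}^{(j)}\|_\infty\le C_j\sum_n|1/\tau_n-1/\tau'_n| .
\]
\end{lemma}

\begin{lemma}
Let $\tau$ be a nonconstant Lipschitz map from $\Sc$ to a compact interval $I$. For $t\in I$, let $v_t(s,s')$ be symmetric in $s,s'\in\Sc$, with $\int v_t(s,s')\,ds=0$. Suppose $v$ and $\partial_tv$ are bounded by $\kappa$ and are $\kappa$-Lipschitz in $(t,s,s')$. Then there is a polynomial $C_t(s,s')=\sum_{i=0}^3C^{[i]}(s,s')\,t^i$, symmetric in $s,s'$, such that
\[
\int C_t(s,s')\,ds=0\ \text{ for all real }t,\qquad
C_t(s,s')=v_t(s,s')\ \text{ when }t=\tau(s').
\]
Its coefficients are bounded and Lipschitz with constant $O(\kappa)$, where the implied constant depends only on $\tau$ and $I$.
\end{lemma}

\emph{Proof of Theorem~3, (a):} Take $h$ and $L$ from Lemma~5, with $b_n=\tau_n$ an enumeration of $T$. Let
\[
F_1(r)=\tfrac12(r/L+r^2/L^2),\qquad F_2=F_1+\kappa h .
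\]
For small $\kappa>0$, both are convex increasing bijections from $[0,L]$ to $[0,1]$. Let $P$ be uniform on $A=\Sc\times\{1,2\}$. Set $\rho((x,i),(y,j))=F_i^{-1}(d(x,y))$ if $i=j$, and $\rho=L$ otherwise. Since $F_i^{-1}$ is concave, $\rho$ is a metric.

The function $L-F_i^{-1}(u)$ is convex, decreasing, and zero at $u=1$. It is therefore a positive mixture of the functions $(a-u)_+$ with $0<a\le1$. Now $(a-d(x,y))_+$ is the length of the intersection of the arcs of length $a$ centered at $x$ and $y$, so it is a positive semidefinite kernel. Hence $L-\rho$ is positive semidefinite, and $\rho$ has negative type.

The function $g_t$ is constant on each circle, and its two values differ by $\frac12\kappa t\,\widehat h(t)$. Lemma~3 gives $\T=T$.

Finally, $\Pr\{\rho(X,X')\le r\}\sim r/(4L)$ as $r\to0$. So the source is doubling. It also follows that $\bar g(t)\sim1/(4Lt)$ and $-\bar g'(t)\sim1/(4Lt^2)$, which gives the asymptotics of the levels. \qed

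\emph{Proof of Theorem~3, (b):} We shall perturb a homogeneous space so that $g_t$ is maximal only on a null set that moves with $t$, and so that this set carries a solution of (\ref{crit}).

\emph{Step 1: A family of metrics.} Let $\Theta=\Sc^{\{0,1,\ldots\}}$, with the metric
\[
\delta(\eta,\theta)=\max_{n\ge0}\eps_nd(\eta_n,\theta_n)\le1,\qquad\eps_n=2^{-n/2}.
\]
Let $P$ be uniform on $A=\Sc\times\Theta$, and put $\gamma=10^{-4}$. On $[0,64]$ let
\[
F(r)=\sum_{j\ge0}\beta_j(r-\eps_j)_+^2 .
\]
The numbers $\beta_j>0$, $j\ge1$, will be chosen later, with sum at most $\gamma$. The number $\beta_0$ is determined by $F(64)=1$, and then $\beta_0\ge\gamma$. The function $F$ is convex and strictly increasing, and $F(\eps_n)\le\sum_{j>n}\beta_j$. Thus the values $F(\eps_n)$ can be made smaller than any given positive sequence.

Let $H_{\eta\theta}=H_{\theta\eta}$ be $C^1$ functions supported in $[32,60]$, such that
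\begin{equation}\label{adm}
|H'_{\eta\theta}|\le\gamma,\qquad|H_{\eta\zeta}-H_{\theta\zeta}|\le\gamma\,\delta(\eta,\theta).
\end{equation}
Then $F_{\eta\theta}=F+H_{\eta\theta}$ is an increasing bijection from $[0,64]$ to $[0,1]$, and it depends continuously on $\eta,\theta$. Define
\[
\rho((x,\eta),(y,\theta))=\max\{\delta(\eta,\theta),\,F_{\eta\theta}^{-1}(d(x,y))\}.
\]
This function is continuous and symmetric, and it vanishes exactly on the diagonal.

To check the triangle inequality, let $r_1=\rho((x,\eta),(y,\theta))$ and $r_2=\rho((y,\theta),(z,\zeta))$. We may assume $r_1\le r_2$ and $r_1+r_2<64$. Clearly $\delta(\eta,\zeta)\le r_1+r_2$. Since $r_1<32$, we have $d(x,z)\le F(r_1)+F_{\theta\zeta}(r_2)$. So it suffices to show that
\[
F(r_1+r_2)-F(r_1)-F(r_2)\ge H_{\theta\zeta}(r_2)-H_{\eta\zeta}(r_1+r_2).
\]
If $r_2\le16$, the right side is zero and the left side is nonnegative. Otherwise the right side is at most $2\gamma r_1$ by (\ref{adm}), while the left side is
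\[
\int_0^{r_1}[F'(s+r_2)-F'(s)]\,ds\ge2\beta_0(r_2-1)r_1\ge30\gamma r_1 .
\]

\emph{Step 2: The averaged kernel.} Extend $F$ by $1$ beyond $64$. Averaging over the first circle gives
\begin{equation}\label{kernel}
\frac1t\int e^{-t\rho((x,\eta),(y,\theta))}dy=K_t(\eta,\theta)+\widehat H_{\eta\theta}(t),\qquad
K_t(\eta,\theta)=\int_{\delta(\eta,\theta)}^\infty e^{-tr}F(r)\,dr .
\end{equation}
The mean $\bar K_t=\int K_t(\eta,\theta)\,d\theta$ does not depend on $\eta$.

Let $\pi_n(r)=\prod_{m\ne n}\min(1,r/\eps_m)$. Averaging $K_t(\eta,\theta)$ over all coordinates of $\theta$ except the $n$th yields $\bar K_t-u_{n,t}(\eta_n,\theta_n)$, where
\[
u_{n,t}(s,s')=\int_0^{\eps_n}e^{-tr}F(r)\pi_n(r)\Big[\frac r{\eps_n}-\one\{\eps_nd(s,s')\le r\}\Big]dr .
\]
This function is symmetric and has mean zero in $s$. For $t\ge0$, it and all its $t$-derivatives are bounded by $F(\eps_n)$ and are $F(\eps_n)$-Lipschitz in $s$ and in $s'$.

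\emph{Step 3: The perturbation.} Fix $o\in\Sc$. Let $\tau_0(s)=2d(s,o)$, and $\tau_n(s)=2^n(1+d(s,o))$ for $n\ge1$. The ranges $I_n$ of these maps cover $[0,\infty)$.

Apply Lemma~6 to $\tau_n$ and $v_t=u_{n,t}/(e^{-32t}\widehat B(t))$, $t\in I_n$, and call the resulting polynomial $C_{n,t}$. Put
\[
H^n_{\eta\theta}(r)=\sum_{i=0}^3C_n^{[i]}(\eta_n,\theta_n)B^{(i)}(r-32),
\qquad\text{so that}\qquad
\widehat{H^n_{\eta\theta}}(t)=e^{-32t}\widehat B(t)\,C_{n,t}(\eta_n,\theta_n).
\]
The functions $H^n$ satisfy (\ref{adm}) with $\kappa_nF(\eps_n)$ in place of $\gamma$, where $\kappa_n$ depends only on $n$ and $B$. Choose the $\beta_j$ so that $\sum_n\kappa_nF(\eps_n)\le\gamma/2$.

For $\theta\in\Theta$, let $h$ be the function of Lemma~5 for $b_n=2^n$ and the sequence $(\tau_n(\theta_n))_{n\ge1}$. Put $q_\theta=h'-\tau_0(\theta_0)h$. This function is supported in $[0,7]$. Since $\widehat q_\theta(t)=(t-\tau_0(\theta_0))\widehat h(t)$, we have, for $t>0$,
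\begin{equation}\label{zeros}
\widehat q_\theta(t)=0\quad\text{if and only if}\quad t=\tau_n(\theta_n)\text{ for some }n\ge0 .
\end{equation}
Also
\[
\sum_{n\ge1}|1/\tau_n(\eta_n)-1/\tau_n(\theta_n)|\le\sum_{n\ge1}2^{-n}d(\eta_n,\theta_n)\le3\,\delta(\eta,\theta).
\]
Hence $\theta\mapsto q_\theta$ is bounded and Lipschitz from $(\Theta,\delta)$ to $C^1$. For small $\kappa>0$, the family
\[
H_{\eta\theta}(r)=\sum_nH^n_{\eta\theta}(r)-\kappa\,(q_\eta*q_\eta*q_\theta*q_\theta)(r-32)
\]
is therefore supported in $[32,60]$ and satisfies (\ref{adm}). We use it in Step~1.

\emph{Step 4: Every slope is critical.} Each $C_{n,t}$ has mean zero in either variable. So (\ref{kernel}) gives
\[
\frac1t\,g_t(y,\theta)=\bar K_t-\kappa e^{-32t}\,\widehat q_\theta(t)^2\int\widehat q_\eta(t)^2d\eta\le\bar K_t .
\]
By (\ref{zeros}), equality holds for some $\theta$ and fails for others. Hence $P$ is not $\rho$-uniform.

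Given $t>0$, choose $n$ and $s$ with $\tau_n(s)=t$. Let $Q$ be uniform in all coordinates except $\theta_n$, which is fixed at $s$. Integrate (\ref{kernel}) against $Q$. The convolution term vanishes by (\ref{zeros}), and the terms $H^m$ with $m\ne n$ average to zero. What remains is
\[
\frac1t\,Z_tQ(x,\eta)=\bar K_t-u_{n,t}(\eta_n,s)+e^{-32t}\widehat B(t)\,C_{n,t}(\eta_n,s)=\bar K_t ,
\]
where the last step uses Lemma~6. Thus (\ref{crit}) holds with $c=t\bar K_t$. \qed

\subsection{Proofs in the Continuous Case}

We combine a stratification argument with a Wronskian count that Reznick \cite[Theorem~1]{Rez} used for powers of polynomials.

\emph{Proof of Theorem~4:} Let $\Ah=\{1,\ldots,k\}$. Let $t_1,\ldots,t_N$ be distinct critical slopes, with $Q_n,c_n$ as in (\ref{crit}), such that each $Q_n$ gives positive mass to a fine letter. The vector $(\rho(X,j))_{j\le k}$ lies almost surely in
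\[
V=\Big\{r\in[0,\rho_{\max}]^k:\ \prod_jr_j=0,\ \ \sum_jQ_n(j)e^{-t_nr_j}=c_n\ \text{for all }n\Big\}.
\]
By \L ojasiewicz's theorem, a compact semianalytic set such as $V$ is a finite union of connected real-analytic submanifolds \cite[Section~2]{BM}. If $j$ is fine, $r_j$ takes infinitely many values on $V$. It is then nonconstant on one of these submanifolds, and hence on some analytic arc in $V$. Choose one such arc for each fine letter, and list the arcs as $\gamma_1,\gamma_2,\ldots$.

Let $J_i$ be the set of letters whose coordinate is nonconstant on $\gamma_i$ but constant on each earlier arc. The sets $J_i$ are disjoint and cover the fine letters. On each arc some coordinate vanishes identically, by analyticity, so $|J_i|\le k-1$. Assign $t_n$ to the least $i$ with $Q_n(J_i)>0$.

Fix $i$. Let $u_1,\ldots,u_m$, with $m\le|J_i|$, represent the coordinates in $J_i$ along $\gamma_i$, up to additive constants. Choose a point of the arc where the derivatives $u_l'$ are nonzero and distinct. If $t$ is assigned to $i$, its equation in $V$ reduces on $\gamma_i$ to
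\[
\sum_{l=1}^mq_le^{-tu_l}=\text{constant}.
\]
The $q_l$ are not all zero, because merging letters only adds nonnegative terms.

At the chosen point, the $j$th derivative of $e^{-tu_l}$ equals $-te^{-tu_l}p_{jl}(t)$. Here $p_{jl}$ is a polynomial of degree $j-1$, with leading coefficient $(-1)^{j-1}(u_l')^j$. Differentiating the relation $1,\ldots,m$ times shows that $\det(p_{jl}(t))_{j,l\le m}=0$. This determinant is a polynomial in $t$ of degree $\binom m2$, since its leading coefficient is a nonzero multiple of a Vandermonde determinant. So at most $\binom{|J_i|}2$ slopes are assigned to $i$. As $|J_i|\le k-1$ and $\sum_i|J_i|\le k$, we obtain
\[
N\le\sum_i\binom{|J_i|}2\le\binom{k-1}2 .
\]

For the example, let $\Ah=\mathbb Z_k$ and let $X$ be uniform on $\mathbb Z_k\times[0,2\pi)$. Set $\rho((i,\vartheta),i)=0$ and
\[
\rho((i,\vartheta),i+l)=\log\frac4{2+\cos(\vartheta+2\pi l/(k-1))},\qquad1\le l\le k-1 .
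\]
All letters are fine, and $g_t$ is constant by symmetry. A trigonometric polynomial of degree less than $k-1$ has a constant sum over $k-1$ equally spaced shifts. Hence, for uniform $Q$, the function $Z_tQ$ is constant when $t=1,\ldots,k-2$. Its value is $\int g_t\,dQ$, so (\ref{crit}) holds. \qed

\section*{Appendix}

\emph{Proof of Lemma~1:} Let $W$ be a channel with output distribution $Q$, and write $H(\cdot\|\cdot)$ for relative entropy. The Gibbs variational inequality gives
\[
I(X;Y)+tE\rho(X,Y)=EH(W(\cdot|X)\|Q)+tE\rho(X,Y)\ge-\Lambda(Q,t)\ge-\Gamma(t).
\]
Hence $R(D)+tD\ge-\Gamma(t)$ for all $D$. If $Q$ is $t$-optimal, the channel $W(dy|x)=e^{-t\rho(x,y)}Q(dy)/Z_tQ(x)$ has mean distortion $D_t(Q)$, and
\[
I(X;Y)\le EH(W(\cdot|X)\|Q)=-tD_t(Q)-\Gamma(t).
\]
So $D_t(Q)$ is a level of $t$.

Conversely, if $D$ is a level of $t$, then $\Gamma(s)\ge\Gamma(t)-(s-t)D$ for all $s>0$. Thus $-D$ is a subgradient of $\Gamma$ at $t$. Each $\Lambda(Q,\cdot)$ is convex, with derivative jointly continuous in $(Q,t)$. By Danskin's theorem, the subgradients of $\Gamma$ form the convex hull of the numbers $-D_t(Q)$ with $Q$ optimal. This set is already convex, because the optimal measures form a convex set and share the denominator $Z_tQ$. The lower bound in (i) follows from $Z_tQ\le1$.

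For (ii), recall that $R$ is convex, finite, and strictly decreasing on $(0,\Dmax)$. So each $D$ in this range is a level of some $t>0$, and differentiability amounts to uniqueness of $t$. Suppose $D$ is a level of both $t$ and $t'>t$, and write $D=D_t(Q)$ with $Q$ $t$-optimal. Then
\[
\Lambda(Q,t')\le\Gamma(t')=\Lambda(Q,t)-(t'-t)D,
\]
so the convex function $\Lambda(Q,\cdot)$ is affine on $[t,t']$. Its second derivative is an averaged variance of $\rho(X,\cdot)$. Hence $\rho(x,\cdot)$ is $Q$-almost surely constant for $P$-almost every $x$. This gives $D=\int E\rho(X,y)\,Q(dy)\ge\Dmax$, a contradiction. \qed

\emph{Proof of Lemma~5:} The function
\[
\phi_n(t)=\Big(1-\frac t{\tau_n}\Big)\frac{1-e^{-6t/b_n}}{6t/b_n}
\]
is the Laplace transform of a real signed measure on $[0,6/b_n]$. On compact sets $\phi_n=1+O(1/b_n)$. So $\prod_n\phi_n$ converges locally uniformly, and its positive zeros are exactly the $\tau_n$.

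For real $\omega$ and $x=3\omega/b_n$,
\[
|\phi_n(i\omega)|^2\le\Big(1+\frac{x^2}9\Big)\frac{\sin^2x}{x^2}\le1 .
\]
The last inequality says that $\sin^{-2}x-x^{-2}\ge1/9$. For $|x|<\pi$, the left side equals $\sum_{m\ne0}(x-m\pi)^{-2}\ge2/\pi^2$. For $|x|\ge\pi$, it is at least $1-1/\pi^2$.

Convolve $B$ with the first $N$ of these measures. The resulting functions are smooth and supported in $[0,L]$. Their Fourier transforms converge pointwise and are dominated by the rapidly decreasing function $|\widehat B(i\omega)|$. They therefore converge uniformly, with all derivatives, to a function $h_\tau$ with $\widehat h_\tau=\widehat B\prod_n\phi_n$.

Replacing $\tau_n$ by $\tau_n'$ changes $\phi_n(i\omega)$ by at most $|\omega||1/\tau_n-1/\tau_n'|$. Both stated bounds follow by Fourier inversion, the second after telescoping the product. \qed

\emph{Proof of Lemma~6:} Let $p_t(s,s')$ be the affine function of $t$ that interpolates $v_t(s,s')$ at $\tau(s)$ and $\tau(s')$. Explicitly,
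\[
p_t(s,s')=v_{\tau(s')}(s,s')+(t-\tau(s'))\int_0^1(\partial_tv)_{\lambda\tau(s)+(1-\lambda)\tau(s')}(s,s')\,d\lambda .
\]
It is symmetric, and its coefficients are bounded and Lipschitz with constant $O(\kappa)$. Put $m_t(s')=\int p_t(s,s')\,ds$ and $\bar m_t=\int m_t$. Since $v$ has mean zero, $m_t(s')=0$ when $t=\tau(s')$.

Let $\bar\tau$ and $\sigma^2>0$ be the mean and variance of $\tau$, and put
\[
w_t(s)=(t-\tau(s))(\bar\tau-\tau(s))/\sigma^2 .
\]
Then $\int w_t=1$ for all $t$, and $w_t(s')=0$ when $t=\tau(s')$. The polynomial
\[
C_t(s,s')=p_t(s,s')-w_t(s)m_t(s')-m_t(s)w_t(s')+\bar m_t\,w_t(s)w_t(s')
\]
has all the required properties. \qed

\end{document}
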